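# Optimal locality of space-time multiscale bases for parabolic equations with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how local a multiscale basis can be for parabolic equations whose coefficient is rough in space and in time. For accuracy $\varepsilon$ and a coarse time step $\tau\ge\varepsilon^2$, we count the basis functions that are active at a point during one step. For bounded measurable coefficients in $d$ dimensions, the best mean value of this number that can be guaranteed is $(\tau/\varepsilon^2)^{d/(2d+2)}$, up to logarithmic factors. We also find its order for every concave modulus of continuity in time. Patches of logarithmic size suffice on meshes with $\tau=H^2$, for which we give an explicit scheme with an a priori error bound. For $\tau\simeq H$ they suffice for no first-order method with a bounded number of basis functions per cell.

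**Key words.** parabolic equation, numerical homogenization, space-time multiscale method, localization, lower bounds

**AMS subject classifications.** 35K20, 41A46, 65M15, 65M60

Diffusion in moving or externally driven composites leads to parabolic equations whose coefficient oscillates in both space and time. Such coefficients also arise when a nonlinear diffusion equation is linearized along a solution. A multiscale method should use about as many basis functions as a coarse space-time mesh has cells, and each of them should live on a small patch.

For elliptic problems, the localized orthogonal decomposition (LOD) [13] meets both goals with patches of $O(|\log H|)$ layers. Smaller patches and their limits are studied in [5, 4, 18]. The LOD also applies to parabolic problems with time-independent coefficients [12]. Time-dependent coefficients have been treated by a global change of coordinates [15], by local spectral spaces [2, 16], and, for moving channels, by exponentially decaying space-time basis functions [7].

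The closest work is that of Ljung, Maier, and Målqvist [10]. For arbitrary bounded coefficients, they construct an ideal multiscale space with error $O(H+\tau)$, which suggests the choice $\tau\simeq H$. They observe exponential decay of the correctors numerically and control the localization error a posteriori. To our knowledge, it has remained open whether such a space can be localized a priori, uniformly in the coefficient, and how local any basis of this accuracy can be.

We start from an idea of Maier and Verfürth [11], who treat the wave equation with coefficients that vary slowly in time and name parabolic problems as a possible extension. Their correctors move with the coefficient. Differentiating the corrector problem in time produces a problem of the same type, so the time derivative inherits the exponential decay. Since our coefficients need not be differentiable, we let the correctors evolve by the parabolic equation and replace derivatives by differences. The resulting estimate, Lemma 3.4, tells us how far the basis can be compressed in time.

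Our main result gives matching upper and lower bounds, up to logarithms, for the overlap of space-time multiscale bases. The lower bound applies to every basis and answers the question of uniform localization for $\tau\simeq H$ in the negative. Several tools are borrowed. Removing coarse components at discrete times is familiar from data assimilation [6], and the resulting memory terms are familiar from the Mori–Zwanzig formalism [1]. The weighted energy estimate is of Davies–Gaffney type [3], and the telescoping over levels follows the gamblet decomposition [14].

Section 1 fixes the problem and the measure of locality. Section 2 introduces the correctors and states the results. The upper bounds are proved in Section 3 and the lower bound in Section 4.

## 1 Setting

Let $\Omega=(0,1)^d$, $d\ge1$, and $Q=(0,1)\times\Omega$. For $f\in L^2(Q)$ we consider
$$
\partial_tu-\nabla\cdot(a\nabla u)=f\ \text{ in }Q,\qquad u=0\ \text{ on }(0,1)\times\partial\Omega,\qquad u(0)=0. \tag{1.1}
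$$
The coefficient $a\in L^\infty(Q;\mathbb R^{d\times d})$ need not be symmetric. With $0<\alpha\le\beta$, we assume
$$
\xi\cdot a\xi\ge\alpha|\xi|^2,\qquad |a|\le\beta,\qquad \|a(t)-a(s)\|_{L^\infty(\Omega)}\le2\beta\,\varpi(|t-s|)\quad(s\ne t). \tag{1.2}
$$
Here $\varpi\colon(0,1]\to(0,1]$ is concave and nondecreasing with $\varpi(1)=1$. In particular,
$$
\varpi(\lambda t)\ge\lambda\varpi(t),\qquad 0<\lambda\le1. \tag{1.3}
$$
The choice $\varpi\equiv1$ imposes no regularity at all.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$ in space, and $\|\cdot\|_D$ for the $L^2$ norm on a space-time set $D$. Errors are measured in $\mathcal V=L^2(0,1;H_0^1(\Omega))$ with $\|v\|_{\mathcal V}=\|\nabla v\|_Q$. The symbol $\lesssim$ hides constants that depend only on $d,\alpha,\beta$.

We use the standard theory [9, Chap. 3]. For a source in $L^2(H^{-1})$ and an initial value in $L^2$, the equation has a unique solution $v\in L^2(H^1_0)\cap C(L^2)$, and $\frac{d}{dt}\|v\|^2=2\langle\partial_tv,v\rangle$.

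Let $\Phi=\{\phi_i\}$ be a finite family in $\mathcal V$, where $\phi_i$ vanishes outside $J_i\times D_i$ for an interval $J_i$ and a measurable set $D_i\subset\Omega$. Its *overlap* for the time step $\tau$ is
$$
\operatorname{ov}_\tau(\Phi)=\sum_i|D_i|\,(|J_i|+\tau). \tag{1.4}
$$
Up to a constant, this is the mean number of these cylinders that are present at a point of $\Omega$ during one time step. Suppose, for example, that each cell of a mesh with parameters $H,\tau$ carries $m_0$ functions, supported on $k\ge1$ layers of elements and $k'\ge1$ time steps. Then
$$
\operatorname{ov}_\tau(\Phi)\lesssim m_0k^dk'. \tag{1.5}
$$

## 2 Space-time multiscale bases

We first define the correctors on meshes with time step $H^2$. We then state an error bound for the associated scheme and the main result.

### 2.1 Time-dependent correctors

Let $H$ be a power of $1/2$ and $\mathcal T_H$ the partition of $\Omega$ into cubes of side $H$. We denote by $\Pi_H$ the $L^2$ projection onto piecewise constants and set $\Lambda_K=H^{-d/2}\mathbb 1_K$. The patch $N_k(K)$ is the box formed by $K$ and $k$ layers of cubes around it. Let $t_n=nH^2$ and $I_n=(t_n,t_{n+1})$ for $0\le n<H^{-2}$.

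**Finescale problem.** On a box $\omega$ that is a union of cubes, we seek $w\in L^2(0,1;H_0^1(\omega))$ with
$$
\begin{aligned}
\partial_tw-\nabla\cdot(a\nabla w)&=\nabla\cdot\mathbf g+g&&\text{in }I_n\times\omega,\\
w(t_n^+)&=(\mathrm{Id}-\Pi_H)\,w(t_n^-)+r^n,&&0\le n<H^{-2},
\end{aligned} \tag{2.1}
$$
where $w(0^-)=0$ and all data are square integrable. This problem is solved uniquely, one interval after the other. For $\omega=\Omega$ and $r^n=0$, we write $w=\mathcal G_H(\nabla\cdot\mathbf g+g)$.

**Multiscale space.** Let $\phi_K^n$ solve (2.1) on $\Omega$ when the only nonzero datum is $r^n=\Lambda_K$. For a vector $c=(c_K^n)$ with Euclidean norm $|c|$, we put
$$
c^n=\sum_Kc_K^n\Lambda_K,\qquad \mathcal Rc=\sum_{n,K}c_K^n\phi_K^n .
$$
Thus $\mathcal Rc$ is the unique function that solves the homogeneous equation on every $I_n$, has piecewise constant jumps, and satisfies $\Pi_H(\mathcal Rc)(t_n^+)=c^n$. The map $v\mapsto\mathcal R\,(\Pi_Hv(t_n^+))_n$ plays the role of the non-orthogonal projection in [11].

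**Localized multiscale space.** For $k\ge1$, let $\phi_{K,k}^n$ solve the same problem on $\omega=N_k(K)$ up to time $t_{n+k}$, and extend it by zero. We set $\mathcal R_kc=\sum_{n,K}c_K^n\phi_{K,k}^n$. These local problems are independent of each other.

### 2.2 Explicit scheme and main result

With $f^n=\Pi_H\int_{I_{n-1}}f\,dt$, we define $u_{H,k}=\mathcal R_kc$ by
$$
c^0=0,\qquad c^n=\Pi_Hu_{H,k}(t_n^-)+f^n,\qquad 1\le n<H^{-2}. \tag{2.2}
$$
The right-hand side involves only $c^{n-k},\dots,c^{n-1}$, so the scheme is explicit.

**Theorem 2.1.** *There are $C\ge1$ and $0<\mu<1$, depending only on $d,\alpha,\beta$, such that $C\mu^k\le H^2$ implies*
$$
\|u-u_{H,k}\|_{\mathcal V}\le C\,(H+H^{-2}\mu^k)\,\|f\|_Q .
$$

Hence $k\simeq|\log H|$ gives first-order convergence for all bounded measurable coefficients.

We turn to larger time steps. For $0<\varepsilon\le1/2$ and $\varepsilon^2\le\tau\le1$, let $M$ be the smallest real number $M\ge1$ with
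$$
M^{1+1/d}\ge\frac{\sqrt\tau}{\varepsilon}\,\varpi\Big(\frac{\tau}{M}\Big). \tag{2.3}
$$
Equality holds in (2.3) if $M>1$. We always have $M\le(\tau/\varepsilon^2)^{d/(2d+2)}$, with equality for $\varpi\equiv1$.

**Theorem 2.2.**

*(a) Let $\varepsilon$ and $\sqrt\tau$ be powers of $1/2$. For every coefficient satisfying (1.2), there is a family $\Phi$ with*
$$
\#\Phi\lesssim|\log\varepsilon|^{d+2}\,\tau^{-1}\varepsilon^{-d},\qquad \operatorname{ov}_\tau(\Phi)\lesssim|\log\varepsilon|^{2d+4}\,M,
$$
*and a linear map $f\mapsto u_\Phi\in\operatorname{span}\Phi$ such that, for all $f\in L^2(Q)$ with $\partial_tf\in\mathcal V'$,*
$$
\|u-u_\Phi\|_{\mathcal V}\lesssim\varepsilon\|f\|_Q+\tau\|\partial_tf\|_{\mathcal V'}. \tag{2.4}
$$

*(b) There are $c_d,M_d>0$, depending only on $d$, with the following property. If $M\ge M_d$, there is a scalar coefficient satisfying (1.2) with $\alpha=1/2$, $\beta=3/2$, for which every family $\Phi$ with*
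$$
\inf_{v\in\operatorname{span}\Phi}\|u-v\|_{\mathcal V}\le\varepsilon\|f\|_Q\qquad\text{for all time-independent }f \tag{2.5}
$$
*obeys $\operatorname{ov}_\tau(\Phi)\ge c_dM$.*

Part (a) is proved at the end of Section 3 and part (b) in Section 4. We add three remarks.

**Remark 2.3.** Let $\varpi\equiv1$ and $\tau\simeq\varepsilon\simeq H$. Then (2.4) has the form of the bound for the ideal method in [10]. By (1.5) and part (b), any method that attains it uniformly in $a$ needs
$$
m_0k^dk'\gtrsim H^{-d/(2d+2)} .
$$
In particular, with exact finescale solves, the localization error in [10] cannot be bounded by $CH^{-q}e^{-c\min\{k,k'\}}\|f\|_Q$ with constants that depend only on the bounds of $a$.

**Remark 2.4.** For $\varpi(t)=\min\{1,Lt\}$ with $L\ge1$,
$$
M=\max\Big\{1,\ \min\big\{(\tau/\varepsilon^2)^{\frac d{2d+2}},\ (L^2\tau^3/\varepsilon^2)^{\frac d{4d+2}}\big\}\Big\}.
$$
For $\tau=\varepsilon$, polylogarithmic overlap can therefore be guaranteed exactly when $L\lesssim\varepsilon^{-1/2}$, up to logarithms. The obstruction appears even for coefficients that the time step resolves.

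**Remark 2.5.** Part (b) does not restrict the number of basis functions or the way they are computed. It is a worst-case statement, since the coefficient depends on $\varepsilon$, $\tau$, and $\varpi$. In Theorem 2.1 and part (a), finescale problems are solved exactly. Part (a) makes no claim about the cost of computing the basis.

## 3 Error analysis

We first establish decay of the correctors and of their variation in time. We then prove Theorem 2.1 and Theorem 2.2(a).

### 3.1 Properties of the correctors

The first lemma replaces a pointwise bound for the time derivative.

**Lemma 3.1.** *Let $D=I_n\times\omega$, and let $v\in L^2(I_n;H_0^1(\omega))$ satisfy $\partial_tv=\nabla\cdot\mathbf h+g$ with square integrable $\mathbf h,g$. Then, for all $s,t\in\overline{I_n}$,*
$$
\|v(t)-\Pi_Hv(s)\|\lesssim E:=\|\nabla v\|_D+\|\mathbf h\|_D+H\|g\|_D .
$$

*Proof.* Let $\bar v$ be the time average of $v$ and $y=v-\bar v$. Then $\|\nabla y\|_D\le\|\nabla v\|_D$. Integrating the equation in time gives $y=\nabla\cdot\tilde{\mathbf h}+\tilde g$ with $\|\tilde{\mathbf h}\|_D\le H^2\|\mathbf h\|_D$ and $\|\tilde g\|_D\le H^2\|g\|_D$. Pairing with $y$, we find
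$$
\|y\|_D^2\le H^2\big(\|\mathbf h\|_D\|\nabla y\|_D+\|g\|_D\|y\|_D\big),
$$
and so $\|y\|_D\lesssim HE$. The identity $\frac d{dt}\|y\|^2=2\langle\partial_tv,y\rangle$ now yields
$$
\sup_t\|y(t)\|^2\le H^{-2}\|y\|_D^2+2\|\mathbf h\|_D\|\nabla y\|_D+2\|g\|_D\|y\|_D\lesssim E^2 .
$$
By the Poincaré inequality on each cube, $\|\bar v-\Pi_H\bar v\|\le H\|\nabla\bar v\|\le\|\nabla v\|_D$. The claim follows from $v(t)-\Pi_Hv(s)=y(t)-\Pi_Hy(s)+\bar v-\Pi_H\bar v$. ∎

For a positive weight $\eta$ we set
$$
|||w|||_\eta^2=\sum_n\Big(\sup_{t\in I_n}\|\eta(t)w(t)\|^2+\|\eta\nabla w\|_{I_n\times\Omega}^2\Big),
$$
and we omit the index if $\eta=1$.

**Proposition 3.2.** *There is $0<\kappa\le1$, depending only on $d,\alpha,\beta$, with the following property. Let $\eta=e^{\vartheta(t)+\varphi(x)}$ with Lipschitz functions satisfying $|\vartheta'|\le\kappa H^{-2}$ and $|\nabla\varphi|\le\kappa H^{-1}$. Then the solution of (2.1) obeys*
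$$
|||w|||_\eta^2\lesssim\sum_n\|\eta(t_n)r^n\|^2+\|\eta\mathbf g\|_Q^2+H^2\|\eta g\|_Q^2 .
$$

*Proof. Step 1: One time interval.* Let $\zeta=\zeta(x)>0$ satisfy $|\nabla\log\zeta|\le H^{-1}$. Testing with $\zeta^2w$ and using Young's inequality gives
$$
\tfrac d{dt}\|\zeta w\|^2+\alpha\|\zeta\nabla w\|^2\lesssim H^{-2}\|\zeta w\|^2+\|\zeta\mathbf g\|^2+H^2\|\zeta g\|^2 .
$$
Since $|I_n|=H^2$, Gronwall's lemma shows, with $D=I_n\times\omega$,
$$
\sup_{I_n}\|\zeta w\|^2+\|\zeta\nabla w\|_D^2\lesssim\|\zeta w(t_n^+)\|^2+\|\zeta\mathbf g\|_D^2+H^2\|\zeta g\|_D^2 . \tag{3.1}
$$

*Step 2: Contraction.* Let $v$ solve the homogeneous equation on $I_n$. Write $v(t_{n+1})=U_nv(t_n)$ and $E_n=(\mathrm{Id}-\Pi_H)U_n$. The energy inequality and Lemma 3.1 with $\mathbf h=a\nabla v$ give
$$
\|U_nv(t_n)\|^2+2\alpha\|\nabla v\|_D^2\le\|v(t_n)\|^2,\qquad \|E_nv(t_n)\|\le C\|\nabla v\|_D .
$$
As $\|E_nv(t_n)\|\le\|U_nv(t_n)\|$, we obtain $\|E_n\|\le\gamma:=(1+2\alpha/C^2)^{-1/2}<1$.

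*Step 3: Weighted contraction.* Put $\bar\varphi=\Pi_H\varphi$, so that $|\varphi-\bar\varphi|\le\kappa\sqrt d$. On the complexified space $L^2(\omega)$, consider
$$
z\mapsto e^{z\bar\varphi/\kappa}E_ne^{-z\bar\varphi/\kappa}.
$$
This function is entire and bounded on the strip $0\le\operatorname{Re}z\le1$. For $\operatorname{Re}z=0$ its norm is at most $\gamma$. Multiplication by $e^{z\bar\varphi/\kappa}$ commutes with $\Pi_H$. Hence (3.1) with $\zeta=e^{\varphi/\kappa}$ bounds its norm for $\operatorname{Re}z=1$ by a constant $C_1$ independent of $\kappa$. The three-lines theorem yields
$$
\|e^{\bar\varphi}E_ne^{-\bar\varphi}\|\le\gamma^{1-\kappa}C_1^\kappa .
$$
We fix $\kappa$ so small that $\gamma_1:=e^\kappa\gamma^{1-\kappa}C_1^\kappa<1$.

*Step 4: Summation.* Let $x_n=e^{\vartheta(t_n)}\|e^{\bar\varphi}w(t_n^+)\|$. On $I_n$, split $w$ into the homogeneous solution and the solution with zero initial value. Steps 3 and 1 give
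$$
x_{n+1}\le\gamma_1x_n+C\big(\|\eta\mathbf g\|_{I_n\times\omega}+H\|\eta g\|_{I_n\times\omega}+\|\eta(t_{n+1})r^{n+1}\|\big),
$$
and $x_0\lesssim\|\eta(0)r^0\|$. By Young's convolution inequality, $\sum_nx_n^2$ is bounded by the right-hand side of the claim. Another application of (3.1) completes the proof. ∎

From now on, $\mu=e^{-\kappa/4}$. With $\eta=1$, the proposition gives
$$
|||\mathcal G_Hf|||\lesssim H\|f\|_Q,\qquad |||\mathcal Rc|||\lesssim|c| . \tag{3.2}
$$

**Lemma 3.3.** *For all $k\ge1$, we have $|||(\mathcal R-\mathcal R_k)c|||\lesssim\mu^k|c|$.*

*Proof.* Let $\phi=\phi_{K,k}^n$.  Proposition 3.2 on $N_k(K)$ gives $|||\phi|||_\eta\lesssim1$ for
$$
\eta=\exp\big(\kappa|t-t_n|/H^2+\kappa\operatorname{dist}(x,K)/H\big).
$$
Choose a Lipschitz function $0\le\chi\le1$ on $\Omega$ with $\chi=1$ on $N_{k-1}(K)$, $\chi=0$ outside $N_k(K)$, and $|\nabla\chi|\lesssim H^{-1}$. Then $\chi\phi-\phi_K^n$ solves (2.1) on $\Omega$ with the data
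$$
\mathbf g=-\phi\,a\nabla\chi,\qquad g=-\nabla\chi\cdot a\nabla\phi,
$$
$$
r^m=(\Pi_H\chi-\chi\Pi_H)\phi(t_m^-)\quad(n<m<n+k),\qquad r^{n+k}=-(\mathrm{Id}-\Pi_H)\big(\chi\phi(t_{n+k}^-)\big).
$$
Here $\Pi_H\chi$ stands for multiplication by $\chi$ followed by $\Pi_H$, and all other $r^m$ vanish.

These data involve $\phi$ only on $N_k(K)\setminus N_{k-1}(K)$ or at time $t_{n+k}$, where $\eta\ge e^{\kappa(k-1)}$. Therefore
$$
\sum_m\|r^m\|^2+\|\mathbf g\|_Q^2+H^2\|g\|_Q^2+|||(1-\chi)\phi|||^2\lesssim e^{-2\kappa k}.
$$
The data and $(1-\chi)\phi$ are supported in $[t_n,t_{n+k}]\times N_k(K)$. As $n$ and $K$ vary, these sets overlap at most $Ck^{d+1}$ times. We multiply by $c_K^n$, sum, and apply Proposition 3.2 with $\eta=1$ to the summed data. This bounds the error by $Ck^{(d+1)/2}e^{-\kappa k}|c|\lesssim\mu^k|c|$. ∎

Part (b) of the next lemma is the analogue of the decay of time derivatives in [11]. We state it for the mesh $2H$, since this is how it will be used.

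**Lemma 3.4.** *Let $H\le1/2$, $K\in\mathcal T_H$, and $t_n=nH^2<1$. Set $\zeta_K=\mu^{\operatorname{dist}(\cdot,K)/H}$ and $\eta=\mu^{|t-t_n|/H^2}\zeta_K$. Let $w=\mathcal G_{2H}(\nabla\cdot\mathbf g+g)$.*

*(a) With $D=(0,t_n)\times\Omega$,*
$$
\|\zeta_Kw(t_n^+)\|\lesssim\|\eta\mathbf g\|_D+H\|\eta g\|_D .
$$

*(b) If $g=0$, $\mathbf g$ is independent of time, and $\sigma$ is a positive multiple of $4H^2$ with $t_n+\sigma<1$, then*
$$
\big\|\zeta_K\big(w((t_n+\sigma)^+)-w(t_n^+)\big)\big\|\lesssim(\varpi(\sigma)+\mu^n)\,H\|\zeta_K\mathbf g\| .
$$

*Proof.* The weight $\eta$ and its translates in time are admissible in Proposition 3.2 for the mesh $2H$. Data after $t_n$ do not affect $w(t_n^+)$, which proves (a).

For (b), note that the shift by $\sigma$ preserves the time nodes of the mesh $2H$. Hence $y=w(\cdot+\sigma)-w$ solves (2.1) for that mesh on $(0,1-\sigma)$. Its only nonzero data are
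$$
\mathbf g_y=\big(a(\cdot+\sigma)-a\big)\nabla w(\cdot+\sigma),\qquad r^0=w(\sigma^+).
$$
Proposition 3.2 for $w$, with the weight $\eta(\cdot-\sigma)$, and (1.2) give $\|\eta\mathbf g_y\|_{(0,1-\sigma)\times\Omega}\lesssim\varpi(\sigma)H\|\zeta_K\mathbf g\|$. Part (a) at time $\sigma$ gives $\|\eta(0)r^0\|\lesssim\mu^nH\|\zeta_K\mathbf g\|$. We conclude by applying Proposition 3.2 to $y$. ∎

### 3.2 Analysis of the explicit scheme

*Proof of Theorem 2.1.* Let $u_H$ solve the homogeneous equation on each $I_n$, with $u_H(0)=0$ and jumps $f^n$ at $t_n$ for $1\le n\le H^{-2}$. For $e=u-u_H$ we have
$$
\tfrac12\|e(t_n^+)\|^2=\tfrac12\|e(t_n^-)\|^2-(f^n,e(t_n^-))+\tfrac12\|f^n\|^2 .
$$
Adding the energy inequalities on all intervals therefore gives
$$
\alpha\|e\|_{\mathcal V}^2\le\sum_n\int_{I_n}\big(f(t),e(t)-\Pi_He(t_{n+1}^-)\big)\,dt+\tfrac12\sum_n\|f^n\|^2 .
$$
We use Lemma 3.1 with $\mathbf h=a\nabla e$ and $g=f$, together with $\|f^{n+1}\|\le H\|f\|_{I_n\times\Omega}$. The right-hand side is then at most $CH\|f\|_Q(\|e\|_{\mathcal V}+H\|f\|_Q)$. Hence
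$$
\|u-u_H\|_{\mathcal V}\lesssim H\|f\|_Q . \tag{3.3}
$$

Now let $c$ be given by (2.2). The function $\mathcal Rc$ solves the homogeneous equation on each $I_n$ and has jumps $f^n+\delta^n$, where
$$
\delta^n=\Pi_H(\mathcal R_kc-\mathcal Rc)(t_n^-).
$$
By Lemma 3.3 and the Cauchy–Schwarz inequality, $\sum_n\|\delta^n\|\le CH^{-1}\mu^k|c|$. The homogeneous evolution is a contraction in $L^2$, so
$$
\|c^n\|\le\|(\mathcal Rc)(t_n^+)\|\le\|f\|_Q+CH^{-1}\mu^k|c| .
$$
Thus $|c|\le H^{-1}\|f\|_Q+CH^{-2}\mu^k|c|$. If $CH^{-2}\mu^k\le1/2$, then $|c|\le2H^{-1}\|f\|_Q$. By superposition and the energy inequality,
$$
\|\mathcal Rc-u_H\|_{\mathcal V}\lesssim\sum_n\|\delta^n\|\lesssim H^{-2}\mu^k\|f\|_Q .
$$
Together with (3.3) and Lemma 3.3, this proves the theorem. ∎

### 3.3 Compression in time

*Proof of Theorem 2.2(a).* Replacing $f$ by its averages over the intervals $[i\tau,(i+1)\tau)$ changes $u$ by at most $C\tau\|\partial_tf\|_{\mathcal V'}$ and does not increase $\|f\|_Q$. We may thus assume that $f$ is constant in time on these intervals.

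Let $k$ be the smallest integer with $\mu^k\le\varepsilon^{3+d/2}$. Then $\log_2(1/\varepsilon)\le k\lesssim|\log\varepsilon|$.

*Step 1: Decomposition into levels.* The mesh $H=1$ has the single node $t_0$, so $\mathcal G_1f=u$. Therefore
$$
u=\mathcal G_\varepsilon f+\sum_{H=1/2,1/4,\dots,\varepsilon}(\mathcal G_{2H}f-\mathcal G_Hf). \tag{3.4}
$$
Fix a level $H$. The corresponding summand solves the homogeneous equation on each $I_n$. Its jumps are piecewise constant on $\mathcal T_H$, and $\Pi_H(\mathcal G_Hf)(t_n^+)=0$. It thus equals $\mathcal Rc$ with
$$
c_K^n=\big((\mathcal G_{2H}f)(t_n^+),\Lambda_K\big),
$$
and (3.2) gives $|c|\lesssim H\|f\|_Q$.

We shall replace $c$ by a vector $\tilde c$, linear in $f$, with
$$
|c-\tilde c|\lesssim(\varepsilon/k+\varepsilon^2)\|f\|_Q . \tag{3.5}
$$
We then define $u_\Phi$ as the sum of the functions $\mathcal R_k\tilde c$ over all levels. There are at most $\log_2(1/\varepsilon)\le k$ levels, so (2.4) follows from (3.2), (3.4), (3.5), and Lemma 3.3.

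Let $\nu=\tau/H^2$. If $\nu\le M$, we take $\tilde c=c$ and include all $\phi_{K,k}^n$ in $\Phi$. In Steps 2 and 3 we assume $\nu>M$, so that $\nu$ is an integer.

*Step 2: Low-rank approximation.* Fix $K\in\mathcal T_H$ and a coarse interval $I=[i\tau,(i+1)\tau)$. Let $g\in L^2(\Omega)$ be the value of $f$ on $I$, so that $\|g\|\le\tau^{-1/2}\|f\|_Q$. For the first $k$ nodes in $I$ we keep $\tilde c_K^n=c_K^n$. Let $\mathcal N$ be the set of the remaining indices, if there are any.

Regard $g$ as a time-independent source on $(0,1)$ and put
$$
\gamma_n(g)=\big((\mathcal G_{2H}g)(t_n^+),\Lambda_K\big).
$$
Since $f-g$ vanishes on $I$ and $H\le\sqrt\tau$, Lemma 3.4(a) gives
$$
|c_K^n-\gamma_n(g)|\lesssim\mu^k\|f\|_Q,\qquad n\in\mathcal N. \tag{3.6}
$$

For an integer $s\ge1$, let $\Pi_h$ be the projection onto piecewise constants on cubes of side $h=H/s$. We split
$$
g=g_1+g_2+g_3,\qquad g_1=\mathbb 1_{N_k(K)}\Pi_hg,\qquad g_2=\Pi_hg-g_1,\qquad g_3=g-\Pi_hg .
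$$
The map $g\mapsto(\gamma_n(g_1))_{n\in\mathcal N}$ has rank at most $(2k+1)^ds^d$. Lemma 3.4(a) shows that
$$
|\gamma_n(g_2)|\lesssim H^2\mu^k\|g\|\le\mu^k\|f\|_Q . \tag{3.7}
$$
Solving a Neumann problem on each cube of side $h$, we can write $g_3=\nabla\cdot\mathbf g$ with $\|\zeta_K\mathbf g\|\lesssim h\|\zeta_Kg\|$.

Split $\mathcal N$ into at most $s^d$ blocks of at most $\lceil\nu/s^d\rceil$ consecutive indices. Let $n^*$ be the first index in the block of $n$ with $n^*\equiv n\pmod4$. Then $n^*\ge k$ and $0\le t_n-t_{n^*}\le\tau/s^d$. The map $g\mapsto(\gamma_{n^*}(g_3))_{n\in\mathcal N}$ has rank at most $4s^d$, and Lemma 3.4(b) gives
$$
|\gamma_n(g_3)-\gamma_{n^*}(g_3)|\lesssim\big(\varpi(\tau/s^d)+\mu^k\big)Hh\,\|\zeta_Kg\| .
$$

These differences are at most $\nu$ linear functionals on the Hilbert space with norm $\|\zeta_K\cdot\|$. The operator they form therefore has Hilbert–Schmidt norm at most $C\sqrt\tau\,h\,(\varpi(\tau/s^d)+\mu^k)$. Truncating its singular value decomposition after $s^d$ terms leaves an error in operator norm of at most $s^{-d/2}$ times this bound.

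We define $(\tilde c_K^n)_{n\in\mathcal N}$ as the sum of the three low-rank terms just found.

*Step 3: Choice of $s$.* We have $\sum_{K,I}\tau\|\zeta_Kg\|^2\lesssim\|f\|_Q^2$. The errors (3.6) and (3.7) occur in at most $\varepsilon^{-d-2}$ entries. By the choice of $k$,
$$
|c-\tilde c|\lesssim\big(Hs^{-1-d/2}\varpi(\tau/s^d)+\varepsilon^2\big)\|f\|_Q .
$$
We choose
$$
s=\Big\lceil k^{2/(d+2)}\min\big\{M^{1/d},(H/\varepsilon)^{2/(d+2)}\big\}\Big\rceil .
$$
If the second entry attains the minimum, then $Hs^{-1-d/2}\le\varepsilon/k$. Otherwise $s^d\ge M$. In that case $H\le\sqrt{\tau/M}$ and (2.3) give
$$
Hs^{-1-d/2}\varpi(\tau/s^d)\le k^{-1}\sqrt\tau\,M^{-1-1/d}\,\varpi(\tau/M)\le\varepsilon/k .
$$
This proves (3.5).

*Step 4: Counting.* Let $\nu>M$. For each pair $(K,I)$, the vector $(\tilde c_K^n)_{t_n\in I}$ lies in a fixed space of dimension at most
$$
k+\big((2k+1)^d+5\big)s^d\lesssim k^{d+2}\min\big\{M,(H/\varepsilon)^{2d/(d+2)}\big\}. \tag{3.8}
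$$
For each vector $z$ in a basis of this space, we include $\sum_{t_n\in I}z_n\phi_{K,k}^n$ in $\Phi$. This function is supported in $J\times N_k(K)$ with $|J|\le(k+1)\tau$. There are $H^{-d}\tau^{-1}$ pairs $(K,I)$, so the level contributes at most $Ck^{2d+3}M$ to the overlap.

A level with $\nu\le M$ contributes at most $Ck^d(k+\nu)\lesssim k^{d+1}M$. Summing over the levels gives $\operatorname{ov}_\tau(\Phi)\lesssim k^{2d+4}M$.

A level with $\nu\le M$ has $H^{-d}\tau^{-1}\nu$ functions. The inequality $\nu\le M\le(\nu H^2/\varepsilon^2)^{d/(2d+2)}$ implies $\nu\le(H/\varepsilon)^{2d/(d+2)}$. Together with (3.8) and $2d/(d+2)<d$, this gives
$$
\#\Phi\lesssim k^{d+2}\tau^{-1}\sum_HH^{-d}(H/\varepsilon)^{2d/(d+2)}\lesssim k^{d+2}\tau^{-1}\varepsilon^{-d}. \qquad ∎
$$

## 4 Lower bound

We construct a coefficient that runs through many spatial patterns, one after the other. Each pattern resonates with one time-independent source and converts it into a short pulse of low spatial frequency. Different sources thus produce different signals in time at the same point. In this section, all constants depend only on $d$.

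### 4.1 A reference problem

Let $m\ge1$ and $P=m^d$. We enumerate the multi-indices $\mathbf j\in\{1,\dots,m\}^d$ by $p=1,\dots,P$, starting with $(1,\dots,1)$. For the multi-index with number $p$, set
$$
e_p=2^{d/2}\prod_i\sin(\pi j_ix_i),\qquad \lambda_p=\pi^2|\mathbf j|^2,\qquad b_p=\prod_i\cos(\pi(j_i-1)x_i).
$$
Let $z_p=\lambda_p^{-1/2}e_p$ and $f_p=-\Delta z_p$. The fields $\nabla z_p$ are orthonormal, and $\|f_p\|\le\pi\sqrt d\,m$.

For $j\ge1$, both $\cos(\pi jx)\cos(\pi x)$ and $\sin(\pi jx)\sin(\pi x)$ have integral at least $1/4$ against $\cos(\pi(j-1)x)$ on $(0,1)$. Consequently,
$$
(b_p\nabla z_p,\nabla e_1)\ge\lambda_p^{-1/2}\,2^{-d}\pi^2\sum_ij_i\ge2^{-d}\pi . \tag{4.1}
$$

Given $\delta>0$, $s_1>0$, and $\ell\ge3$, let $s_n=s_1+(n-1)\ell$. Let $p(n)\in\{1,\dots,P\}$ be congruent to $n$ modulo $P$. We define
$$
a(t,x)=\begin{cases}1+\delta\sin(\pi(t-s_n))\,b_{p(n)}(x),&s_n<t<s_n+1,\ n\ge1,\\ 1,&\text{otherwise.}\end{cases} \tag{4.2}
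$$
Let $u_p$ solve (1.1) for all $t>0$ with this coefficient and the source $f_p$. With $\psi=-1$ on $(2,5/2)$ and $\psi=1$ on $(5/2,3)$, we observe the signals
$$
Y_{n,p}=\int_2^3\psi(s)\,\nabla u_p(s_n+s)\,ds .
$$

**Lemma 4.1.** *There are $0<\theta\le1/4$ and $\ell\ge3$ such that, if $\delta\le\theta$ and $e^{-\lambda_1s_1}\le\theta\delta$, then for all $n\ge1$*
$$
\sum_{p=1}^P\|Y_{n,p}\|^2\lesssim\delta^2,\qquad (Y_{n,p(n)},\nabla e_1)\gtrsim\delta . \tag{4.3}
$$

*Proof.* We fix $\theta$ below and choose $\ell\ge3$ with $2e^{-\lambda_1(\ell-1)}\le\theta$. Let $v_p=u_p-z_p$. For a unit vector $\xi\in\mathbb R^P$, put $z=\sum_p\xi_pz_p$ and $v=\sum_p\xi_pv_p$. Then $\|z\|\le\|\nabla z\|=1$ and
$$
\partial_tv-\nabla\cdot(a\nabla v)=\nabla\cdot((a-1)\nabla z),\qquad v(0)=-z .
$$
On $(s_n,s_n+1)$, testing with $v$ gives $\frac d{dt}\|v\|^2+\frac12\|\nabla v\|^2\le2\delta^2$. Outside these intervals, $v$ solves the heat equation and decays at the rate $\lambda_1$. Induction on $n$ shows that
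$$
\|v(s_n)\|\le\theta\delta,\qquad \|v(s_n+1)\|\le2\delta,\qquad \int_{s_n}^{s_n+1}\|\nabla v\|^2\,dt\le6\delta^2 . \tag{4.4}
$$

Since $\psi$ has mean zero, we have $Y_{n,p}=S\,v_p(s_n+1)$ with
$$
S=\int_2^3\psi(s)\,\nabla e^{(s-1)\Delta}\,ds .
$$
The squared Hilbert–Schmidt norm of $S$ is at most $\sum\lambda e^{-2\lambda}<\infty$, where the sum runs over the Dirichlet eigenvalues of $\Omega$. By (4.4), the map $\xi\mapsto v(s_n+1)$ has operator norm at most $2\delta$. The composition has Hilbert–Schmidt norm at most $C\delta$, which is the first bound in (4.3).

Now let $p=p(n)$ and $y(t)=(v_p(t),e_1)$. On $(s_n,s_n+1)$,
$$
y'+\lambda_1y=-\delta\sin(\pi(t-s_n))\,\big(b_p\nabla(z_p+v_p),\nabla e_1\big).
$$
By (4.1) and (4.4),
$$
y(s_n+1)\le\theta\delta-c_0\delta+\sqrt{6\lambda_1}\,\delta^2,\qquad c_0=2^{-d}\pi\int_0^1e^{-\lambda_1(1-s)}\sin(\pi s)\,ds .
$$
We fix $\theta\le1/4$ with $(1+\sqrt{6\lambda_1})\theta\le c_0/2$, so that $y(s_n+1)\le-c_0\delta/2$. Finally,
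$$
(Y_{n,p},\nabla e_1)=\lambda_1\,y(s_n+1)\int_2^3\psi(s)e^{-\lambda_1(s-1)}\,ds,
$$
and the integral is a negative constant. ∎

### 4.2 Necessity of the overlap

*Proof of Theorem 2.2(b). Step 1: Scaling.* Let $m=\lfloor c_1M^{1/d}\rfloor$ and $P=m^d$, with a small constant $0<c_1\le1$ to be fixed. Once $c_1$ is fixed, $m$ is as large as we wish if $M_d$ is large. Define
$$
\rho^{-1}=\big\lceil(2\ell P/\tau)^{1/2}\big\rceil,\qquad \delta=\theta\varpi(\rho^2),\qquad s_1=\frac1{2\rho^2},\qquad \Theta=P\ell\rho^2 .
$$
Then $\tau/8\le\Theta\le\tau/2$. By (1.3), $\delta\ge\theta\rho^2$. Hence Lemma 4.1 applies when $m$ is large.

Extend $u_p$ to $\mathbb R^d$ by odd reflections across the integer hyperplanes. The coefficient (4.2) is even and $f_p$ is odd with respect to these hyperplanes. Since $\rho^{-1}$ is an integer,
$$
u_p^\rho(t,x)=\rho\,u_p(t/\rho^2,x/\rho)
$$
solves (1.1) with the coefficient $a^\rho(t,x)=a(t/\rho^2,x/\rho)$ and the time-independent source $\rho^{-1}f_p(x/\rho)$. We have $1/2\le a^\rho\le3/2$, and (1.3) gives
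$$
\|a^\rho(t)-a^\rho(s)\|_{L^\infty(\Omega)}\le\pi\delta\min\{1,|t-s|/\rho^2\}\le\varpi(|t-s|).
$$
Thus $a^\rho$ satisfies (1.2).

Suppose that $\Phi$ satisfies (2.5) for this coefficient. Then there are $\tilde u_p\in\operatorname{span}\Phi$ with
$$
\|u_p^\rho-\tilde u_p\|_{\mathcal V}\lesssim\varepsilon m/\rho . \tag{4.5}
$$

*Step 2: Signal matrices.* Let $\nu=\lfloor1/(2\Theta)\rfloor\ge1/(4\Theta)$. Consider the windows
$$
W_i=\big[\tfrac12+i\Theta,\ \tfrac12+(i+1)\Theta\big),\qquad 0\le i<\nu .
$$
For $v\in\mathcal V$, define $T_iv(x)\in\mathbb R^P$ by
$$
(T_iv)_q(x)=(\nabla e_1)(x/\rho)\cdot\int_2^3\psi(s)\,\nabla v\big(\rho^2(s_{iP+q}+s),x\big)\,ds,\qquad 1\le q\le P .
$$
The time intervals in this formula are disjoint, have length $\rho^2$, and lie in $W_i$. Therefore
$$
\sum_i\int_\Omega|T_iv|^2\,dx\lesssim\rho^{-2}\|v\|_{\mathcal V}^2 . \tag{4.6}
$$

Let $A_i(x)$ and $\tilde A_i(x)$ be the $P\times P$ matrices with columns $T_iu_p^\rho(x)$ and $T_i\tilde u_p(x)$. Write $|\cdot|_F$ for the Frobenius norm. By reflection symmetry and (4.3),
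$$
\int_\Omega\operatorname{tr}A_i\,dx\gtrsim\delta P,\qquad \int_\Omega|A_i|_F^2\,dx\lesssim\delta^2P . \tag{4.7}
$$
By (4.5) and (4.6),
$$
\sum_i\int_\Omega|A_i-\tilde A_i|_F^2\,dx\lesssim\rho^{-4}\varepsilon^2m^2P . \tag{4.8}
$$

*Step 3: Rank bound.* Let $n_i(x)$ be the number of functions $\phi_l\in\Phi$ with $x\in D_l$ and $J_l\cap W_i\ne\emptyset$. The gradient of $\phi_l$ vanishes almost everywhere outside $J_l\times D_l$. Hence $\operatorname{rank}\tilde A_i(x)\le n_i(x)$ for almost every $x$. An interval $J_l$ meets at most $|J_l|/\Theta+2$ windows, and $2\Theta\le\tau$. Thus
$$
\sum_i\int_\Omega n_i\,dx\le\Theta^{-1}\operatorname{ov}_\tau(\Phi)\le4\nu\operatorname{ov}_\tau(\Phi). \tag{4.9}
$$

Every square matrix satisfies $|\operatorname{tr}B|\le\sqrt{\operatorname{rank}B}\,|B|_F$. Applying this to $\tilde A_i$ and $A_i-\tilde A_i$ gives
$$
\operatorname{tr}A_i\le\sqrt{n_i}\,|A_i|_F+2\sqrt P\,|A_i-\tilde A_i|_F .
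$$
We integrate over $\Omega$, sum over $i$, and use the Cauchy–Schwarz inequality with (4.7)–(4.9). We divide the result by $\delta\nu P$ and use $\nu P\gtrsim\rho^{-2}$ to obtain
$$
1\le C\Big(\frac{\operatorname{ov}_\tau(\Phi)}{P}\Big)^{1/2}+C\,\frac{\varepsilon\,m\sqrt P}{\rho\,\delta}. \tag{4.10}
$$

*Step 4: Conclusion.* We have $\rho^2\simeq\tau/P$ and $P\le M$. By (1.3) and monotonicity, $\delta\gtrsim\varpi(\tau/P)\ge\varpi(\tau/M)$. Since equality holds in (2.3),
$$
\frac{\varepsilon\,m\sqrt P}{\rho\,\delta}\lesssim\frac{\varepsilon\,P^{1+1/d}}{\sqrt\tau\,\varpi(\tau/M)}=\Big(\frac PM\Big)^{1+1/d}\le c_1^{d+1}.
$$
The constants here and in (4.10) do not depend on $c_1$. We fix $c_1$ so that the last term in (4.10) is at most $1/2$. Then $\operatorname{ov}_\tau(\Phi)\gtrsim P\gtrsim M$. ∎

## Conclusion

We have determined, up to logarithmic factors, the overlap that space-time multiscale bases require for parabolic equations with rough coefficients. Without regularity in time, polylogarithmic overlap can be guaranteed only under the parabolic scaling $\tau\simeq H^2$, up to logarithms. Larger steps cost the factor $(\tau/H^2)^{d/(2d+2)}$. Regularity in time reduces this factor by the amount given in (2.3), because the variation of the correctors in time obeys the same decay estimate as the correctors themselves.

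We have not optimized the logarithmic factors or carried out numerical experiments. The cost of computing the compressed basis and the sharp dependence on the contrast $\beta/\alpha$ remain open.
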